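\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cent}{\mathcal{C}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Centralizers of degenerate vector fields in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

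\begin{abstract}
Let $X$ be a holomorphic or formal vector field on $(\CC^2,0)$ with an isolated singularity and a nilpotent (possibly zero) linear part. A vector field that commutes with $X$ and is generically transverse to it determines a closed meromorphic $1$-form annihilating $X$. We prove that the exact part of this form is always the differential of a function that is indeterminate at the origin. We then show that this cannot happen when $X$ is a non-dicritical generalized curve, so that the centralizer of such an $X$ consists of the products of $X$ with its first integrals. In particular, if $X$ is holomorphic and its centralizer is larger than $\CC X$, then $X$ has a non-constant holomorphic first integral. This answers a question of Cerveau and Lins Neto.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with two related questions. The first is what a commuting vector field imposes on a degenerate singular point of a vector field in the complex plane. The second, raised by Cerveau and Lins Neto \cite{CL}, is whether for generalized curves such a symmetry must come from a first integral.

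Since Lie, a vector field $Y$ commuting with a plane vector field $X$ has been used to integrate $X$. If $X\wedge Y\neq0$, then the coframe dual to $(X,Y)$ consists of closed meromorphic $1$-forms, and the orbits of $X$ are found by quadratures. If $X\wedge Y=0$, then $Y/X$ is a first integral. Thus the centralizer $\Cent(X)$ always contains $\Int(X)X$, where $\Int(X)$ is the ring of first integrals, and the issue is whether it contains anything else. When $DX(0)$ has a nonzero eigenvalue, one can study this with normal forms. When $DX(0)$ is nilpotent, one turns to Seidenberg's reduction of singularities \cite{Se}. The germs whose reduction has no saddle-node were called \emph{generalized curves} by Camacho, Lins Neto and Sad \cite{CLS}. Those whose exceptional curves are all invariant are called \emph{non-dicritical}. A germ with a non-constant holomorphic first integral has both properties, and so does a germ whose lowest homogeneous part is generic.

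In their study of centralizers, Cerveau and Lins Neto considered non-dicritical generalized curves with an isolated singularity and $DX(0)=0$. Their analysis makes use of a singular point of the reduction at which the quotient of the eigenvalues is not rational. For the general case they asked the following \cite[Problem 4]{CL}.

\smallskip
\emph{If such a germ $X$ commutes with a vector field other than a constant multiple of itself, does it have a non-constant holomorphic first integral?}
\smallskip

Our first aim is a structure result that needs no assumption on the reduction. Let $X$ have an isolated singularity and a nilpotent linear part, and let $Y$ commute with $X$, with $X\wedge Y\neq 0$. The closed form $\alpha$ defined by $\alpha(X)=0$ and $\alpha(Y)=1$ has a decomposition \cite{CM}
\begin{equation}\label{intro1}
\alpha=\sum_i\lambda_i\frac{df_i}{f_i}+d\Big(\frac gh\Big),
\qquad \lambda_i\in\CC,\quad g,h\ \text{coprime}.
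\end{equation}
Theorem \ref{main1} says that necessarily
\[
g(0)=h(0)=0.
\]
The main step is to expand the other form of the coframe along a suitable exceptional curve. Closedness makes one coefficient of this expansion exact, whereas the choice of the curve makes it a nonzero form with at most simple poles.

Our second aim is to answer the question above. Theorem \ref{main2} states that for a non-dicritical generalized curve with an isolated singularity and a nilpotent linear part,
\begin{equation}\label{intro2}
\Cent(X)=\Int(X)\,X .
\end{equation}
The answer is therefore affirmative. It remains so if $DX(0)$ is only nilpotent and the commuting field is only formal. We also obtain the possible centralizers of all non-dicritical isolated singularities with nilpotent linear part (Corollary \ref{cor:tri}), and a version of \eqref{intro2} for diffeomorphisms tangent to the identity (Corollary \ref{cor:diff}).

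Two earlier ideas enter the main step. The exceptional curve is selected by maximizing a quotient of multiplicities, as in Varchenko's work on the leading asymptotics of period integrals \cite{Va}. The coefficient we extract is closely related to the affine structure that a vector field induces on an invariant curve of zeros, which was used by Guillot and Rebelo \cite{GuR}. Our argument is algebraic and does not rely on the results of these two papers.

Here is the plan. Section \ref{Sec:prelim} collects facts on nilpotent vector fields, blow-ups and closed forms. Section \ref{Sec:pairs} studies commuting pairs and proves Theorem \ref{main1}. Section \ref{Sec:cent} proves Theorem \ref{main2} and its corollaries, and ends with examples showing that its hypotheses are needed. For other aspects of degenerate singularities of complex flows and of commuting vector fields, the reader may consult Ghys and Rebelo \cite{GhR} and Rebelo and Reis \cite{RR}.

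\subsection*{Conventions and list of symbols}\

We work with formal power series, and regard holomorphic germs as a special case. Vector fields have no poles unless they are called meromorphic.

\begin{enumerate}
\item $\OO$, $\mm$, $\MM$: the ring $\CC[[x,y]]$, its maximal ideal and its field of fractions; \emph{meromorphic} means having coefficients in $\MM$;
\item $\vol$: the form $dx\wedge dy$;
\item $\Cent(X)$: the space of formal vector fields commuting with $X$;
\item $\Int(X)$: the ring $\{k\in\OO : X(k)=0\}$;
\item $\rho\colon M\to(\CC^2,0)$: a nonempty finite sequence of point blow-ups over the origin;
\item $\EE$: the connected curve $\rho^{-1}(0)$;
\item $\OO_p$: the completed local ring of $M$ at $p\in\EE$.
\end{enumerate}

\section{Preliminaries}\label{Sec:prelim}

We fix the terminology and prove some elementary lemmas. General references are \cite{CCD,IY}.

\subsection{Nilpotent vector fields}

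A vector field $X=A\partial_x+B\partial_y$ has an {\bf isolated singularity} if $A,B\in\mm$ are coprime. A vector field $Z$ is {\bf nilpotent} if $Z(0)=0$ and $DZ(0)$ is nilpotent.

\begin{lemma}\label{lem:cofactor}
Let $Z$ be nilpotent, and suppose that $Z(f)=kf$ with $k,f\in\OO$ and $f\neq0$. Then $k\in\mm$.
\end{lemma}

\begin{proof}
Let $f_m$ be the lowest homogeneous part of $f$, and $Z_1$ the linear part of $Z$. Then $Z_1(f_m)=k(0)f_m$. Since $Z_1$ acts nilpotently on homogeneous polynomials of degree $m$, we get $k(0)=0$.
\end{proof}

\begin{lemma}\label{lem:nilp}
Let $X$ be nilpotent with an isolated singularity. Then every $Y\in\Cent(X)$ is nilpotent.
\end{lemma}

\begin{proof}
If $Y(0)\neq0$, choose coordinates in which $Y=\partial_x$. Then $A$ and $B$ depend only on $y$, so $y$ divides both, a contradiction. Hence $Y(0)=0$.

We use the Jordan decomposition of formal vector fields \cite{Ma}. The semisimple part $S$ of $Y$ equals $\lambda x\partial_x+\mu y\partial_y$ in suitable formal coordinates, and on each $\OO/\mm^n$ it acts as a polynomial in $Y$. Therefore $[S,X]=0$, that is,
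\begin{equation}\label{eq:weights}
S(A)=\lambda A,\qquad S(B)=\mu B.
\end{equation}
We have to show that $\lambda=\mu=0$. If $\lambda=\mu\neq0$, then $X$ is linear by \eqref{eq:weights}. Being nilpotent, it vanishes along a line, which is excluded.

Suppose that $\lambda\neq\mu$. Then $DX(0)$ is diagonal and nilpotent, hence zero. As $y$ does not divide both $A$ and $B$, one of them contains a monomial $x^k$, with $k\geqslant2$. By \eqref{eq:weights}, either $\lambda=0$ or $\mu=k\lambda$. In the same way, either $\mu=0$ or $\lambda=l\mu$ for some $l\geqslant2$. Each of the four combinations gives $\lambda=\mu=0$, a contradiction.
\end{proof}

\subsection{Blow-ups and generalized curves}\label{Sec:gc}

Let $X$ have an isolated singularity, and let $\rho$ be a sequence of blow-ups. At $p\in\EE$, the lifted foliation is defined by the form $\rho^*(\iota_X\vol)$ divided by the greatest common divisor of its coefficients. Consider a singular point of this foliation and the eigenvalues of a vector field generating it there. The point is {\bf simple non-degenerate} if both eigenvalues are nonzero and their quotient is not in $\QQ_{>0}$. It is a {\bf saddle-node} if exactly one eigenvalue is nonzero.

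By Seidenberg's theorem \cite{Se}, there is a $\rho$ for which all singular points on $\EE$ are of these two types. We call it a reduction of $X$. The field $X$ is {\bf non-dicritical} if all components of $\EE$ are invariant. Equivalently, $X$ has only finitely many irreducible invariant formal curves.

\begin{definition}[\cite{CLS}]
The field $X$ is a {\bf non-dicritical generalized curve} if it has a reduction in which all components of $\EE$ are invariant and no singular point is a saddle-node.
\end{definition}

Exactly two irreducible invariant formal curves pass through a simple non-degenerate point, and they are smooth and transverse. So, for a reduction as in the definition, every $p\in\EE$ has formal coordinates $(z,w)$ of one of the following kinds.
\begin{itemize}
\item[(R)] The foliation is defined by $dz$, and the only invariant curve through $p$ is $z=0$.
\item[(S)] The foliation is defined by $\dfrac{dz}{z}+u\,\dfrac{dw}{w}$, where $u\in\OO_p$ is a unit and $u(0)\notin\QQ_{<0}$. The irreducible invariant curves through $p$ are $z=0$ and $w=0$.
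\end{itemize}

\begin{example}\label{ex:fi}
Suppose that $X$ has a first integral $F\in\mm\setminus\{0\}$. On an embedded resolution of $F=0$, the function $F\circ\rho$ is locally $z^a$ or $z^aw^b$ with $a,b>0$. Hence $X$ is a non-dicritical generalized curve.
\end{example}

\begin{example}
Let $X=y^2\partial_x-x^2\partial_y+\cdots$, with arbitrary terms of order at least $3$. One blow-up gives an invariant exceptional curve with three singular points, each with eigenvalues proportional to $(1,-3)$. So $X$ is a non-dicritical generalized curve, and all the quotients of eigenvalues in its reduction are rational.
\end{example}

\subsection{Closed meromorphic $1$-forms}

The following decomposition is due to Cerveau and Mattei \cite{CM}. We include a proof for formal series.

\begin{lemma}\label{lem:CM}
Let $\alpha$ be a closed meromorphic $1$-form whose poles are the distinct irreducible curves $f_i=0$, with orders $n_i+1\geqslant1$. Then
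\[
\alpha=\sum_i\lambda_i\frac{df_i}{f_i}+d\Big(\frac gh\Big),\qquad h=\prod_i f_i^{n_i},
\]
where $\lambda_i\in\CC$ and $g\in\OO$ is coprime to $h$.
\end{lemma}

\begin{proof}
Multiplying $f_i$ by a unit changes $df_i/f_i$ by an element of $d\OO$. So, after a linear change of coordinates, we may assume that the $f_i$ are Weierstrass polynomials in $y$. They are irreducible over $k=\CC((x))$. Put $f=\prod_i f_i$ and $R=\OO[1/(xf)]$.

By Weierstrass division, an element of $R$ is uniquely the sum of an element of $\OO[1/x]$ and a proper rational fraction in $y$ over $k$ whose denominator is a power of $f$. It therefore has a residue at each root of $f$ in an algebraic closure of $k$. Taking residues commutes with $\partial_x$, and an element belongs to $\partial_yR$ if and only if all its residues vanish.

Write $\alpha=P\,dx+Q\,dy$. Since $\partial_xQ=\partial_yP$, the residues of $Q$ are complex constants. By conjugation, they have a common value $\lambda_i$ at all the roots of $f_i$. Put $\eta=\sum_i\lambda_i\,df_i/f_i$. There is then $\varphi_0\in R$ with $\alpha-\eta-d\varphi_0=P_0\,dx$. Closedness gives $\partial_yP_0=0$, so $P_0\in k$. Hence
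\[
\alpha=\eta+\lambda_0\frac{dx}{x}+d\varphi,\qquad \lambda_0\in\CC,\quad \varphi\in R.
\]
Along an irreducible curve where $\varphi$ has a pole of order $n\geqslant1$, the right-hand side has a pole of order exactly $n+1$. Along any other curve it has at most a simple pole. Thus $\varphi$ has no pole along $x=0$, we have $\lambda_0=0$, and $\varphi=g/h$ as claimed.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $\omega$ be a formal $1$-form with coprime coefficients, and let $\Phi\neq0$ be a meromorphic function such that $\Phi\omega$ is closed. Then every curve of zeros or poles of $\Phi$ is invariant for the foliation $\omega=0$.
\end{lemma}

\begin{proof}
The form $(d\Phi/\Phi)\wedge\omega=-d\omega$ has no poles. If $q=0$ is an irreducible curve of zeros or poles of $\Phi$, it follows that $q$ divides $dq\wedge\omega$.
\end{proof}

\section{Commuting pairs and their closed $1$-forms}\label{Sec:pairs}

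\subsection{The dual coframe}\label{Sec:coframe}

Let $X$ have an isolated singularity, and let $Y\in\Cent(X)$ satisfy $\Delta:=\vol(X,Y)\neq0$. Define
\[
\alpha=\frac{\iota_X\vol}{\Delta},\qquad \beta=-\frac{\iota_Y\vol}{\Delta}.
\]
Then
\begin{equation}\label{eq:dual}
\alpha(X)=0,\qquad \alpha(Y)=1,\qquad \beta(X)=1,\qquad \beta(Y)=0.
\end{equation}
Both forms are closed because $[X,Y]=0$.

Up to a unit, write $\Delta=\prod_i f_i^{n_i+1}$, with pairwise non-associated irreducible $f_i$ and $n_i\geqslant0$. Set
\[
f=\prod_i f_i,\qquad h=\prod_i f_i^{n_i}.
\]
The coefficients of $\iota_X\vol$ are coprime, so $\alpha$ has a pole of order exactly $n_i+1$ along $f_i=0$. Lemma \ref{lem:CM} gives
\begin{equation}\label{eq:decomp}
\alpha=\eta+d\varphi,\qquad \eta=\sum_i\lambda_i\frac{df_i}{f_i},\qquad \varphi=\frac gh,
\end{equation}
with $g$ and $h$ coprime. Moreover, $[X,Y]=0$ implies
\[
X(\Delta)=(\dv X)\Delta,\qquad Y(\Delta)=(\dv Y)\Delta.
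\]
Hence each $f_i$ divides $X(f_i)$ and $Y(f_i)$.

Here is our first main result.

\begin{theorem}\label{main1}
Let $X$ be nilpotent with an isolated singularity, and let $Y\in\Cent(X)$ satisfy $X\wedge Y\neq0$. Then in the decomposition \eqref{eq:decomp} one has $g(0)=h(0)=0$.
\end{theorem}

Its proof rests on a statement about closed forms alone.

\subsection{Leading terms along exceptional curves}

\begin{proposition}\label{prop:key}
Let $f\in\mm$ be nonzero and reduced, let $H\in\mm$ be nonzero, and let $u\in\OO$ be a unit. Suppose that there is a closed meromorphic $1$-form $\beta$ with
\begin{equation}\label{eq:key}
\frac{dH}{H}\wedge\beta=\frac{u\,\vol}{f}.
\end{equation}
Then the curve $f=0$ is smooth or has an ordinary double point.
\end{proposition}

\begin{proof}
Assume the contrary, and denote the $2$-form \eqref{eq:key} by $\theta$. Let $\rho$ be an embedded resolution of $fH=0$. For each component $E_j$ of the total transform, put
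\[
N_j=\ord_{E_j}(H\circ\rho),\qquad a_j=1+\ord_{E_j}(\rho^*\theta).
\]
If $E_j$ is exceptional, then $N_j>0$. If it is a strict transform, then $N_j\geqslant0$ and $a_j\in\{0,1\}$.

\smallskip
\emph{Step 1: the choice of a curve.}
We may assume that $a_j<0$ for some $j$. Indeed, if $f$ has multiplicity $\nu\geqslant3$, the first exceptional curve has $a_j=2-\nu<0$. Otherwise the quadratic part of $f$ is $y^2$ in suitable linear coordinates. Three blow-ups then produce the curve whose valuation is the weighted order with weights $2$ for $x$ and $3$ for $y$. For this curve $a_j=2+3-6<0$, and we include these blow-ups in $\rho$.

Choose an exceptional curve $E=E_0$ at which $-a_j/N_j$ is maximal among the exceptional curves. Put $N=N_0$ and $m=-a_0$. Then $m>0$, and
\begin{equation}\label{eq:max}
Na_j+mN_j\geqslant0\qquad\text{for every component }E_j.
\end{equation}

\emph{Step 2: the leading term of $\theta$.}
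At $p\in E$, choose formal coordinates $(z,s)$ such that $E=\{z=0\}$ and the total transform is contained in $zs=0$. Put $(a',N')=(a_j,N_j)$ if $s=0$ is a component $E_j$, and $(a',N')=(1,0)$ otherwise. Up to units,
\[
\rho^*\theta=z^{-m}s^{a'}\,\frac{dz}{z}\wedge\frac{ds}{s},\qquad H\circ\rho=z^Ns^{N'}.
\]
Hence, again up to a unit,
\[
\rho^*\big(H^m\theta^{\otimes N}\big)=s^{Na'+mN'}\Big(\frac{dz}{z}\wedge\frac{ds}{s}\Big)^{\otimes N}.
\]
The Poincar\'e residue of this expression along $E$ is a nonzero rational $N$-differential $\tau$ on $E$. Near $p$ it is a unit times $s^{Na'+mN'}(ds/s)^{\otimes N}$. By \eqref{eq:max}, all the poles of $\tau$ have order at most $N$.

\smallskip
\emph{Step 3: closedness of $\beta$.}
The surface $M$ comes from blowing up points of the algebraic plane. Choose rational functions $z$ and $t$ on it such that $z$ vanishes to first order along $E$ and $t$ restricts to a coordinate on $E\cong\mathbb{P}^1$. Expansion along $E$ embeds $\MM$ in $\CC(t)((z))$. Write
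\[
H=z^N\big(c(t)+O(z)\big),\qquad c\neq0.
\]
Let $K$ be the field obtained from $\CC(t)$ by adjoining an $N$-th root of $c$, and let $\Gamma\to E$ be the corresponding compact Riemann surface. There is $w\in K[[z]]$ with $w^N=H$, and $K((z))=K((w))$. We expand
\[
\beta=\sum_{n}w^n\Big(b_n+c_n\frac{dw}{w}\Big),
\]
where the $b_n$ are meromorphic $1$-forms on $\Gamma$ and the $c_n$ are meromorphic functions on $\Gamma$. The equation $d\beta=0$ reads
\begin{equation}\label{eq:closed}
n\,b_n=dc_n\qquad\text{for all }n.
\end{equation}
On the other hand, \eqref{eq:key} becomes
\[
\theta=N\,\frac{dw}{w}\wedge\sum_n w^nb_n .
\]
Since $a_0=-m$, the first nonzero $b_n$ is $b_{-m}$, and $Nb_{-m}$ is the residue of $w^m\theta$ along $w=0$. Now $(w^m\theta)^{\otimes N}=H^m\theta^{\otimes N}$, so $(Nb_{-m})^{\otimes N}$ is the pull-back of $\tau$ to $\Gamma$. The pull-back of $ds/s$ has simple poles. Thus Step 2 shows that $b_{-m}$ has at most simple poles.

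As $m\neq0$, Equation \eqref{eq:closed} gives $b_{-m}=-dc_{-m}/m$. A pole of $c_{-m}$ would produce a pole of $b_{-m}$ of order at least $2$. Hence $c_{-m}$ is holomorphic on $\Gamma$, and therefore constant. So $b_{-m}=0$, a contradiction.
\end{proof}

\subsection{Indeterminacy of the exact part}

We can now establish Theorem \ref{main1}.

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{lem:nilp}, $Y$ is nilpotent. By Lemma \ref{lem:cofactor}, each quotient $Y(f_i)/f_i$ lies in $\mm$, and so $\eta(Y)\in\mm$. Since $\alpha(Y)=1$, the function
\begin{equation}\label{eq:v}
v:=Y(\varphi)=1-\eta(Y)
\end{equation}
is a unit of $\OO$. If $h(0)\neq0$, then $\varphi\in\OO$, and $Y(0)=0$ gives $v\in\mm$. This is impossible, so $h(0)=0$.

Suppose that $g(0)\neq0$, and put $H=h/g\in\mm$, so that $\varphi=1/H$. By \eqref{eq:dual} and \eqref{eq:v}, the value of $\beta\wedge d\varphi$ on $(X,Y)$ is $v$. Therefore
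\[
\frac{dH}{H}\wedge\beta=H\,\beta\wedge d\varphi=\frac{vH}{\Delta}\,\vol=\frac{u\,\vol}{f}
\]
for a unit $u$. By Proposition \ref{prop:key}, there are formal coordinates in which $f$ is a unit times $x$, or a unit times $xy$.

Up to a unit, we have
\begin{equation}\label{eq:omega}
\iota_X\vol=\Delta\,\alpha=f\,\frac{dH}{H}-H f\eta .
\end{equation}
In the first case, $H$ is a unit times $x^a$ with $a>0$. The value of \eqref{eq:omega} at the origin is then a nonzero multiple of $dx$, contrary to $X(0)=0$. In the second case, $H$ is a unit times $x^ay^b$ with $(a,b)\neq(0,0)$. The coefficients of $Hf\eta$ lie in $\mm^2$, so the linear part of \eqref{eq:omega} is a nonzero multiple of $ay\,dx+bx\,dy$. Thus $DX(0)$ is diagonal and nonzero, contrary to nilpotency. We conclude that $g(0)=0$.
\end{proof}

\section{Centralizers of generalized curves}\label{Sec:cent}

\subsection{The question of Cerveau and Lins Neto}

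Our second main result determines the centralizer.

\begin{theorem}\label{main2}
Let $X$ be a nilpotent vector field with an isolated singularity, and suppose that $X$ is a non-dicritical generalized curve.
\begin{itemize}
\item[(1)] One has $\Cent(X)=\Int(X)X$.
\item[(2)] If $X$ is holomorphic and commutes with a formal vector field $Y\notin\CC X$, then $X$ has a non-constant holomorphic first integral.
\item[(3)] If $X$ is holomorphic, then the space of holomorphic germs commuting with $X$ is either $\CC X$ or $\CC\{F\}X$, where $F$ is a non-constant holomorphic first integral with $F(0)=0$.
\end{itemize}
\end{theorem}

To prove it, we show that the conclusion of Theorem \ref{main1} cannot hold for a non-dicritical generalized curve. This is checked point by point on the reduction.

\begin{lemma}\label{lem:local}
Let $X$ and $Y$ be as in Section \ref{Sec:coframe}. Let $\rho$ be a reduction of $X$ in which every point of $\EE$ is of type \textup{(R)} or \textup{(S)}, and put $\psi=\varphi\circ\rho$. Suppose that $\psi$ has a pole along some curve through $p\in\EE$. Then, up to a unit of $\OO_p$,
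\[
\psi=z^{-a}\ \ \text{in case \textup{(R)}},\qquad \psi=z^{-a}w^{-b}\ \ \text{in case \textup{(S)}},
\]
with $a,b>0$. In particular, $\psi$ has a pole along every invariant curve through $p$, and it vanishes along no curve through $p$.
\end{lemma}

\begin{proof}
The total transform of $f=0$ is invariant. Hence each $f_i\circ\rho$ is a unit times a monomial, which involves only $z$ in case (R). It follows that the poles of $\psi$ lie on the invariant coordinate axes, and that
\[
\rho^*\eta=\eta_1\frac{dz}{z}+\eta_2\frac{dw}{w},\qquad \eta_1,\eta_2\in\OO_p .
\]
Exchanging the coordinates in case (S) if necessary, we may assume that $\psi$ has a pole of order $a>0$ along $z=0$. Write
\[
\psi=z^{-a}\big(c(w)+O(z)\big),\qquad 0\neq c\in\CC((w)).
\]

In case (R), we have $\rho^*\alpha=\Phi\,dz/z$, and $\Phi$ depends only on $z$ because $\alpha$ is closed. The equation $z\partial_z\psi+\eta_1=\Phi$ shows that $c$ is constant. Thus $z^a\psi$ is a unit of $\OO_p$.

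In case (S), we have $\rho^*\alpha=\Phi\,(dz/z+u\,dw/w)$, that is,
\begin{equation}\label{eq:two}
z\partial_z\psi+\eta_1=\Phi,\qquad w\partial_w\psi+\eta_2=u\Phi .
\end{equation}
By Lemma \ref{lem:inv} and the first equation, $\Phi=e\,z^{-a}w^{-b}$ for a unit $e$ and an integer $b$. The coefficients of $z^{-a}$ in \eqref{eq:two} give
\[
-a\,c(w)=e(0,w)\,w^{-b},\qquad w\,c'(w)=-a\,u(0,w)\,c(w).
\]
Comparing the lowest terms in $w$, we find $b=a\,u(0)$. So $u(0)$ is a nonzero rational number. It is not negative, hence $b>0$. By the second equation in \eqref{eq:two}, $\psi$ has a pole of order exactly $b$ along $w=0$. Therefore $z^aw^b\psi$ belongs to $\OO_p$, and its value at $p$ is $-e(0)/a\neq0$.
\end{proof}

We also use the following theorem of Mattei and Moussu \cite{MM}. \emph{If a holomorphic vector field on $(\CC^2,0)$ with an isolated singularity has a non-constant formal first integral, then it has a non-constant holomorphic one. In that case its ring of holomorphic first integrals is $\CC\{F\}$ for some $F$ vanishing at the origin.}

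\begin{proof}[Proof of Theorem \ref{main2}]
We begin with (1). Let $Y\in\Cent(X)$, and suppose that $X\wedge Y\neq0$. By Theorem \ref{main1}, the coprime series $g$ and $h$ both vanish at the origin. Choose $\rho$ as in Lemma \ref{lem:local}.

The strict transform of a branch of $h=0$ is a curve of poles of $\psi$, and it meets $\EE$. By Lemma \ref{lem:local}, $\psi$ has a pole along a component of $\EE$. The same lemma shows that this property passes from a component of $\EE$ to every component that meets it. As $\EE$ is connected, $\psi$ has a pole along all its components, and the lemma applies at every point of $\EE$. Thus $\psi$ vanishes along no curve through any point of $\EE$. However, it vanishes along the strict transform of a branch of $g=0$. This contradiction proves that $X\wedge Y=0$.

The coefficients of $X$ are coprime, so $Y=kX$ with $k\in\OO$. Then $0=[X,Y]=X(k)X$, and $k\in\Int(X)$. The reverse inclusion is clear, and (1) follows.

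In the situation of (2), the first integral $k$ is not constant, and the theorem of Mattei and Moussu applies. For (3), note that $k$ is holomorphic when $X$ and $Y$ are, since $X$ has an isolated singularity. So the holomorphic germs commuting with $X$ are the products of $X$ with its holomorphic first integrals. These first integrals form the ring $\CC$ or $\CC\{F\}$.
\end{proof}

\subsection{Non-dicritical vector fields and diffeomorphisms}

When saddle-nodes are allowed, exactly one further possibility appears.

\begin{corollary}\label{cor:tri}
Let $X$ be a non-dicritical nilpotent vector field with an isolated singularity. Then exactly one of the following holds:
\begin{itemize}
\item[(1)] $\Cent(X)=\CC X$;
\item[(2)] $\Int(X)\neq\CC$ and $\Cent(X)=\Int(X)X$;
\item[(3)] $\Cent(X)=\CC X\oplus\CC Y$ with $X\wedge Y\neq0$, and every reduction of $X$ has a saddle-node.
\end{itemize}
\end{corollary}

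\begin{proof}
The three cases exclude one another. If $\Int(X)\neq\CC$, then Example \ref{ex:fi} and Theorem \ref{main2} give (2).

Assume that $\Int(X)=\CC$. Let $P/Q$ be a nonzero meromorphic first integral, with $P$ and $Q$ coprime. If both vanished at the origin, the curves $P-cQ=0$, $c\in\CC$, would give infinitely many irreducible invariant curves. Hence $P/Q$ or $Q/P$ lies in $\Int(X)$, and $P/Q$ is constant.

If every element of $\Cent(X)$ is tangent to $X$, we obtain (1). Otherwise, choose $Y\in\Cent(X)$ with $X\wedge Y\neq0$. Any $Z\in\Cent(X)$ can be written as $aX+bY$ with $a,b\in\MM$. The relation $[X,Z]=0$ gives $X(a)=X(b)=0$, so $a$ and $b$ are constant. The assertion about saddle-nodes follows from Theorem \ref{main2}.
\end{proof}

Every formal diffeomorphism of $(\CC^2,0)$ tangent to the identity equals $\exp X$ for a unique formal vector field $X$ vanishing to order at least $2$; see \cite{IY}.

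\begin{corollary}\label{cor:diff}
Let $T=\exp X$ be tangent to the identity, where $X$ has an isolated singularity and is a non-dicritical generalized curve. Then the formal diffeomorphisms that are tangent to the identity and commute with $T$ form the abelian group
\[
\{\exp(kX) : k\in\Int(X)\}.
\]
\end{corollary}

\begin{proof}
Let $G=\exp Y$ be tangent to the identity and commute with $T$. By the uniqueness of $X$, we have $G^*X=X$, that is, $e^{\ad Y}X=X$. Since $\ad Y$ raises the order of vanishing, this implies $[Y,X]=0$. By Theorem \ref{main2}, $Y=kX$ with $k\in\Int(X)$. Conversely, all vector fields of this form commute with one another.
\end{proof}

The next three examples show that Theorem \ref{main2} fails if one allows dicritical components, saddle-nodes, or a pole in the commuting field. In each of them $X$ has an isolated singularity and $DX(0)=0$.

\begin{example}
The field $X=x^2\partial_x+y^2\partial_y$ commutes with $Y=x^2\partial_x$, and
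\[
\alpha=d\Big(\frac{x-y}{xy}\Big).
\]
One blow-up gives two singular points with quotient of eigenvalues $-1$ and one radial point. So the reduction has no saddle-node, but it has a non-invariant exceptional curve. By Example \ref{ex:fi}, $\Int(X)=\CC$.
\end{example}

\begin{example}
The field
\[
X=x^2\partial_x+\frac{y^2}{1+y}\,\partial_y
\]
also commutes with $Y=x^2\partial_x$, and now
\[
\alpha=-\frac{dy}{y}+d\Big(\frac{x-y}{xy}\Big).
\]
In the chart $y=tx$ of the first blow-up, the foliation is generated by
\[
x\partial_x+\Big(\frac{t^2}{1+tx}-t\Big)\partial_t .
\]
The points $t=0$ and $t=\infty$ have quotient of eigenvalues $-1$. At $t=1$, with $s=t-1$, the linear part is the Jordan block $x\partial_x+(s-x)\partial_s$. Blowing up this point gives an invariant curve whose only singular point is a saddle-node. Thus $X$ is non-dicritical, and it realizes case (3) of Corollary \ref{cor:tri}.
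\end{example}

\begin{example}
Let $X=x^2\partial_x+(x^2+y^2)\partial_y$. In the chart $y=tx$, the foliation is generated by $x\partial_x+(t^2-t+1)\partial_t$. The quotients of eigenvalues are $\pm\sqrt{-3}$ at the two finite singular points and $-1$ at $t=\infty$. So $X$ is a non-dicritical generalized curve. The non-real quotients rule out a non-constant first integral, and Theorem \ref{main2} gives $\Cent(X)=\CC X$.

For $R=x\partial_x+y\partial_y$, one has $[X,R]=-X=[X,x^{-1}X]$. Hence $X$ commutes with the generically transverse meromorphic vector field
\[
x^{-1}X-R=\frac{x^2-xy+y^2}{x}\,\partial_y ,
\]
which has only a simple pole along one line.
\end{example}

Theorem \ref{main1} gives a necessary condition on the foliations that carry a commuting pair with an isolated nilpotent singularity. It does not decide which closed forms \eqref{intro1} with $g(0)=h(0)=0$ arise from such a pair. That is the question left to answer in order to classify the dicritical case and case (3) of Corollary \ref{cor:tri}.

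\begin{thebibliography}{99}

\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. \textbf{20} (1984), 143--174.

\bibitem{CCD} F. Cano, D. Cerveau and J. D\'eserti, \emph{Th\'eorie \'el\'ementaire des feuilletages holomorphes singuliers}, Belin, Paris, 2013.

\bibitem{CL} D. Cerveau and A. Lins Neto, \emph{Commuting vector fields}, arXiv:1906.02109.

\bibitem{CM} D. Cerveau and J.-F. Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque \textbf{97}, Soc. Math. France, 1982.

\bibitem{GhR} \'E. Ghys and J. C. Rebelo, \emph{Singularit\'es des flots holomorphes. II}, Ann. Inst. Fourier (Grenoble) \textbf{47} (1997), 1117--1174.

\bibitem{GuR} A. Guillot and J. C. Rebelo, \emph{Semicomplete meromorphic vector fields on complex surfaces}, J. Reine Angew. Math. \textbf{667} (2012), 27--65.

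\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Graduate Studies in Mathematics \textbf{86}, Amer. Math. Soc., 2008.

\bibitem{Ma} J. Martinet, \emph{Normalisation des champs de vecteurs holomorphes (d'apr\`es A.-D. Brjuno)}, S\'eminaire Bourbaki 1980/81, Exp. 564, Lecture Notes in Math. \textbf{901}, Springer, 1981, 55--70.

\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 469--523.

\bibitem{RR} J. C. Rebelo and H. Reis, \emph{2-dimensional Lie algebras and separatrices for vector fields on $(\CC^3,0)$}, arXiv:1410.3527.

\bibitem{Se} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968), 248--269.

\bibitem{Va} A. N. Varchenko, \emph{Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR-Izv. \textbf{18} (1982), 469--512.

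\end{thebibliography}

\end{document}
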